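\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Betti tables of semistable sheaves on $\PP^2$]{Betti tables of semistable sheaves on $\PP^2$ via Bridgeland stability and restriction to a cubic}
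\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide which Betti tables occur for semistable sheaves of any rank on $\PP^2$, and we compute the Bridgeland wall that destabilizes the general sheaf with a given table. Both answers are read off from truncations of the minimal free resolution. They are subject to an explicit condition on the extreme degrees of the table. For the first problem this condition is automatic when the slope is an integer or has fractional part greater than $(\sqrt5-1)/2$, and for those slopes we also determine all nonempty Brill--Noether loci. The main tool is a saturation theorem for matrices on an elliptic curve, which also gives a stability criterion on $\PP^n$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Every torsion-free sheaf $U$ on $\PP^2$ is the cokernel of a matrix of forms. Using as few generators as possible, one obtains its minimal free resolution
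\[
0\longrightarrow P_1=\bigoplus_j\OO(-j)^{\beta_{1,j}}\overset{\varphi}{\longrightarrow} P_0=\bigoplus_j\OO(-j)^{\beta_{0,j}}\longrightarrow U\longrightarrow 0 .
\]
There are $\beta_{0,j}$ generators and $\beta_{1,j}$ relations of degree $j$, and these numbers form the \emph{Betti table} $\beta$. The matrix $\varphi$ has no nonzero constant entries, so relations of degree at most $t+1$ involve only generators of degree at most $t$. Thus, for every $t$,
\[
\varphi=\left(\begin{array}{c|c}B&C\\ \hline 0&A\end{array}\right).
\]
We call the table $\beta^{\le t}$ of the block $B$ a \emph{truncation} of $\beta$.

\medskip\noindent
Betti tables divide the moduli space $M(\xi)$ of Gieseker semistable sheaves with character $\xi=(r,\mu,\Delta)$ into irreducible strata. The open stratum is well understood: Dr\'ezet and Le Potier determined when it is nonempty \cite{DL}, and Coskun, Huizenga and Woolf found the wall that destabilizes its general member \cite{CHW}. This paper concerns all the other strata.

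\medskip
\textbf{Question:} \textit{Which Betti tables occur in $M(\xi)$, and at which Bridgeland wall is a sheaf with a given table destabilized?}

\medskip\noindent
The second half is the guiding question of Leal, Lozano Huerta and Ryan \cite{LLR}. They answer it for the collapsing wall, for the next wall of two families of Hilbert schemes, and case by case for small numbers of points. They also conjecture that the resolution of the destabilizing object sits inside the resolution of $U$.

\medskip\noindent
Let us illustrate the answer on a scheme $Z$ of $12$ points with resolution
\[
0\longrightarrow\OO(-5)\oplus\OO(-7)\longrightarrow\OO(-3)\oplus\OO(-4)\oplus\OO(-5)\longrightarrow \mathcal I_Z\longrightarrow0 .
\]
To the wall $W_{-c}$ with center $-c$ attach the polynomial $q(x)=-x^2+2cx-24$. Give a generator of degree $j$ the weight $q(j)$, and a relation of degree $j$ the weight $-q(j)$. The whole table has weight $0$. The truncation $\OO(-5)\to\OO(-3)\oplus\OO(-4)$ has weight $q(3)+q(4)-q(5)=4c-24$. This is negative for $c<6$, which makes every such $Z$ unstable inside $W_{-6}$. The difficult part is the converse: nothing destabilizes the general $Z$ earlier. We prove converses of this kind in every rank.

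\begin{thmA}[Theorem \ref{gieseker}]
Let $\beta$ be a table of positive rank and slope $\mu$ that has at least one relation. Suppose that the fractional part of $\mu$ is $0$ or exceeds $\frac{\sqrt5-1}{2}$, or that $\beta$ has no generator of degree $-\lfloor\mu\rfloor$. Let $d_0$ be the least degree of a generator and $e_1$ the greatest degree of a relation. Then $\beta$ is the Betti table of a Gieseker semistable sheaf on $\PP^2$ if and only if $d_0>-\mu$, all relations have degree greater than $d_0$, all generators have degree less than $e_1$, and
\[
\sum_{j\le t}(j+\mu)\beta_{0,j}\;>\;\sum_{j\le t+1}(j+\mu)\beta_{1,j}\qquad\text{for } d_0\le t\le e_1-2 .
\]
\end{thmA}

\noindent
The criterion applies to $\beta$ itself, not only to a multiple of $\beta$.

\begin{thmB}[Theorem \ref{walls}]
Let $\beta$ be a table that occurs in $M(\xi)$, and let $c(\beta)$ be the number \eqref{cbeta} computed from its truncations. Every sheaf with table $\beta$ is unstable inside the wall $W_{-c(\beta)}$. If the end conditions of Definition \ref{def} hold at this wall, then the general sheaf with table $\beta$ is destabilized exactly there, by a subcomplex of its minimal free resolution.
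\end{thmB}

\subsection{Detailed results}
We work over $\CC$. A table $\beta$ determines bundles $P_0,P_1$ and a character $(r,\mu,\Delta)$, and we assume $r>0$. Let $R(\beta)$ be the vector space of \emph{minimal} maps $P_1\to P_0$, those without nonzero constant entries. Let $U_\varphi$ be the cone of $\varphi\in R(\beta)$.

Write $d_0,e_0$ for the least and greatest degree of a generator, and $d_1,e_1$ for those of a relation. We always assume that there is a relation and that
\begin{equation}\label{standing}
d_0<d_1,\qquad e_0<e_1 .
\end{equation}
Among semistable sheaves this excludes only sums of line bundles (Section \ref{tables}).

For a function $q$ and a table $\gamma$, put $q(\gamma)=\sum_j(\gamma_{0,j}-\gamma_{1,j})\,q(j)$. We use the functions
\[
q_\infty(x)=x+\mu,\qquad q_c(x)=2(c+\mu)(x+\mu)-(x+\mu)^2-2\Delta ,
\]
where $c>-\mu$ and $(c+\mu)^2>2\Delta$. All of them satisfy $q(\beta)=0$. The roots $x_1<x_2$ of $q_c$ are the negatives of the endpoints of the numerical wall $W_{-c}$. For $c=\infty$ we set $x_1=-\mu$ and $x_2=\infty$.

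We call $U_\varphi$ \emph{$c$-semistable} if it is Bridgeland semistable along $W_{-c}$. We call it \emph{$\infty$-semistable} if it is a torsion-free, slope semistable sheaf. The case $c=\infty$ makes sense on $\PP^n$ for all $n\ge2$. We put $N=n+1$, so $N=3$ on the plane.

For an integer $M\ge3$, let $\theta_M$ be the larger root of $z^2-Mz+1$. A positive rational number is \emph{$M$-admissible} if it is less than $\theta_M$, or if it equals $m/m'$ for positive integers with $m^2-Mmm'+m'^2=1$.

\begin{definition}\label{def}
Let $q=q_c$. The table $\beta$ is \emph{$q$-positive} if
\[
q(d_0)\ge0,\qquad q(e_1)\ge0,\qquad q(\beta^{\le t})\ge0\quad\text{for all }t.
\]
Such a table satisfies the \emph{end conditions} if
\begin{itemize}
\item[(L)] $q(d_0)=0$, or $q(d_1)/q(d_0)$ is $N(d_1-d_0)$-admissible; and
\item[(R)] $q(e_1)=0$, or $q(e_0)/q(e_1)$ is $N(e_1-e_0)$-admissible.
\end{itemize}
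\end{definition}

\noindent
On $\PP^2$, condition (L) can fail only if $0<d_0-x_1\le\frac{\sqrt5-1}2$. Condition (R) can fail only if $0<x_2-e_1\le\frac{\sqrt5-1}2$ (Lemma \ref{ends}).

\begin{theorem}\label{main}
Let $\beta$ be a table on $\PP^2$, and let $c\le\infty$.
\begin{enumerate}
\item[(a)] If $U_\varphi$ is $c$-semistable for some $\varphi\in R(\beta)$, then $\beta$ is $q_c$-positive.
\item[(b)] Let $c$ be rational or $\infty$. If $\beta$ is $q_c$-positive and satisfies the end conditions, then $U_\varphi$ is $c$-semistable for general $\varphi\in R(\beta)$.
\end{enumerate}
For $c=\infty$, both statements hold on $\PP^n$ for every $n\ge2$.
\end{theorem}

\noindent
Letting $c$ grow gives Theorem A in the following sharper form.

\begin{theorem}\label{gieseker}
If $\beta$ is the table of a Gieseker semistable sheaf on $\PP^2$, then
\begin{equation}\label{strict}
d_0>-\mu\qquad\text{and}\qquad q_\infty(\beta^{\le t})>0\quad\text{for }d_0\le t\le e_1-2 .
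\end{equation}
Conversely, suppose that \eqref{strict} holds and that $(d_1+\mu)/(d_0+\mu)<\theta_{3(d_1-d_0)}$; the latter is automatic if $d_0+\mu>\frac{\sqrt5-1}2$. Then the general $\varphi\in R(\beta)$ is the minimal free resolution of a Gieseker semistable sheaf.
\end{theorem}

\begin{cor}\label{hilbert}
Suppose that $\Delta>0$ and that the fractional part of $\mu$ is $0$ or exceeds $\frac{\sqrt5-1}2$. For a function $h:\mathbb Z\to\mathbb Z$, put
\[
\lambda_t=\frac{h(t)-h(t-1)}{t+1+\mu}\quad\text{for }t>-\mu,\qquad \lambda_t=0\quad\text{for }t\le-\mu .
\]
There is a sheaf $U\in M(\xi)$ with $h^0(U(t))=h(t)$ for all $t$ if and only if
\begin{enumerate}
\item[(i)] $h(t)=0$ for $t\le-\mu$, and $h(t)=\chi(\xi(t))$ for $t\gg0$; and
\item[(ii)] for every $t$, either $\lambda_{t-1}<\lambda_t$ or $\lambda_{t-1}=\lambda_t\in\{0,r\}$.
\end{enumerate}
In particular, the Brill--Noether locus $\{U\in M(\xi): h^0(U)\ge k\}$ is nonempty if and only if some such function has $h(0)\ge k$.
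\end{cor}

\noindent
Now let $\beta$ occur in $M(\xi)$. Let $\gamma$ run over the following tables: a single generator of degree $d_0$; the truncations $\beta^{\le t}$ with $d_0\le t\le e_1-2$; and $\beta$ with one relation of degree $e_1$ removed. Define
\begin{equation}\label{cbeta}
c(\beta)=-\mu+\max_\gamma\ \frac{\sum_j(\gamma_{0,j}-\gamma_{1,j})\big((j+\mu)^2+2\Delta\big)}{2\sum_j(\gamma_{0,j}-\gamma_{1,j})(j+\mu)} .
\end{equation}
The denominators are positive by \eqref{strict}.

\begin{theorem}\label{walls}
Let $\beta$ be the table of a sheaf in $M(\xi)$.
\begin{enumerate}
\item[(a)] No sheaf with table $\beta$ is $c$-semistable for $c<c(\beta)$.
\item[(b)] If the end conditions hold for some rational $c\ge c(\beta)$, then the general sheaf with table $\beta$ is $c'$-semistable for all $c'\ge c$.
\item[(c)] If they hold for $c=c(\beta)$, then the general sheaf $U$ with table $\beta$ is destabilized at $W_{-c(\beta)}$ by a torsion-free sheaf $F$. The minimal free resolution of $F$ is a subcomplex of that of $U$, and its table is any $\gamma$ attaining the maximum in \eqref{cbeta}.
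\end{enumerate}
\end{theorem}

\noindent
Part (c) is the behavior predicted by \cite[Conjecture 1.4]{LLR}, for the general member of each of these strata. When $\xi$ is primitive, Bridgeland walls correspond to walls of the stable base locus decomposition \cite{LZ}. On the Hilbert scheme, $W_{-c}$ corresponds to the class $(c-\frac32)H-\frac12B$.

\medskip\noindent
\textbf{What is not proved.} When an end condition fails, positivity is still necessary, but we have no complete criterion. Positivity alone is then not sufficient, because exceptional bundles impose further constraints, as they do for the open stratum. Section \ref{examples} gives examples.

\medskip\noindent
\textbf{Strategy.} A positive table has a multiple that is a sum of pure tables of weight $0$, so one can try to realize that multiple by a direct sum. The problem is to descend from a multiple of $\beta$ to $\beta$. We do this on an elliptic normal curve $D\subset\PP^n$ of degree $N$, which for $n=2$ is a smooth cubic.

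The \emph{level} of a sheaf of positive rank is the negative of its slope, normalized so that $\OO(-j)$ has level $j$ both on $\PP^n$ and on $D$. The \emph{levels} of a torsion-free sheaf are those of its Harder--Narasimhan factors. Let $J$ be the interval where $q\ge0$, and let $\cV_J$ be the class of bundles on $D$ with all levels in $J$. If $T$ is a bundle on $D$ whose factors have ranks $r_i$ and levels $y_i$, put
\[
\|T\|=\sum_i r_i\,q(y_i).
\]

\begin{definition}
Let $P_1,P_0\in\cV_J$ be sums of bundles $\OO_D(-j)$ with $\|P_1\|=\|P_0\|$. A map $P_1\to P_0$ is \emph{$q$-full} if $\|T\|\ge\|P_1\|$ whenever the map factors through a bundle $T\in\cV_J$.
\end{definition}

\begin{theorem}\label{saturation}
Suppose that all degrees of $\beta$ lie in $J$ and that $q(\beta)=0$. If there is a $q$-full minimal map on $D$ with table $m\beta$ for some $m\ge1$, then there is one with table $\beta$.
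\end{theorem}

\noindent
We then show that $U_\varphi$ is $c$-semistable as soon as $\varphi|_D$ is $q_c$-full. A destabilizing object produces a factorization of $\varphi$ through a vector bundle on $\PP^2$, and the Bogomolov inequality bounds the weight of its restriction to $D$.

\medskip\noindent
\textbf{Relation to existing literature.} Bohnhorst and Spindler \cite{BS} gave a criterion for the stability of rank $n$ bundles on $\PP^n$ with a resolution of length one. Necessary conditions coming from subresolutions appear there and in Brenner's work on syzygy bundles \cite{Br}. For general matrices of other ranks, the results known to us concern a single relation \cite{Br}, linear matrices \cite{Hui,CHS}, some matrices with all entries of one degree \cite{CHS,So}, and the Gaeta resolution \cite{DL}. Brill--Noether loci in $M(\xi)$ are studied in \cite{GLL,CHR}. Destabilizing walls have been computed for general sheaves \cite{CHW} and for monomial schemes and complete intersections \cite{CH}, and the walls of a moduli space as a whole in \cite{ABCH,LZ}.

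Several ideas below are borrowed. Restriction to an elliptic normal curve was used by Hein, in the appendix to \cite{Br}, for syzygy bundles of forms of equal degree. The decomposition into pure tables is modeled on Boij--S\"oderberg theory \cite{ES}. Theorem \ref{saturation} is an analogue of the scaling properties of general quiver representations \cite{Sch}; see \cite{DF} for general presentations. The word ``full'' is Cohn's \cite{Co}, for a matrix that does not factor through a smaller free module. The duality computation in Lemma \ref{pure} is familiar from Poisson structures on moduli of complexes \cite{HP}, and Lemma \ref{limit} adapts Langton's method \cite{La}.

\section*{Organization of the paper}
\noindent
Section \ref{prelim} collects background and two numerical lemmas. Section \ref{secsat} proves Theorem \ref{saturation}, and Section \ref{secmain} proves Theorem \ref{main}. The remaining results are deduced in Section \ref{secapp}. Section \ref{examples} contains examples.

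\section{Preliminaries}\label{prelim}

\noindent
Throughout, $q$ is one of the functions $q_c$ with $c\le\infty$, and $J=\{q\ge0\}$. The function $q$ is concave, and it is positive in the interior of $J$. Since its degree is at most $2$, the rule $\OO(-j)\mapsto q(j)$ extends to an additive function $E\mapsto q(E)$ on $D^b(\PP^2)$. For $c=\infty$ this function is $\mu\rk E-c_1(E)$, which also makes sense on $\PP^n$.

\subsection{Betti tables and subresolutions}\label{tables}
For $\varphi\in R(\beta)$, minimality gives
\begin{equation}\label{homs}
\Hom(\OO(-j),U_\varphi)\ne0\ \text{ if }\beta_{0,j}>0,\qquad \Hom(U_\varphi,\OO(-j)[1])\ne0\ \text{ if }\beta_{1,j}>0 .
\end{equation}
A \emph{subresolution} of $\varphi$ is a pair of direct summands $P_i'\subset P_i$ with $\varphi(P_1')\subset P_0'$. It gives a triangle
\begin{equation}\label{tri}
F\longrightarrow U_\varphi\longrightarrow G\longrightarrow F[1],
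\end{equation}
where $F$ and $G$ are the cones of $P_1'\to P_0'$ and $P_1/P_1'\to P_0/P_0'$. Every table $\gamma$ in \eqref{cbeta} is the table of a subresolution.

Suppose that $U_\varphi$ is a slope semistable sheaf and that $P_1\neq0$. Then $d_0<d_1$ because $\varphi$ is injective, and $d_0\ge-\mu$ by \eqref{homs}. If $e_0\ge e_1$, then $\OO(-e_0)$ splits off, so $e_0=-\mu\le d_0<e_1$, which is absurd. This justifies \eqref{standing}.

\subsection{Pure tables}
Let $c$ be rational or $\infty$. For integers $j<k$ with $q(j),q(k)>0$, let $\pi_{jk}$ be the rational table with $1/q(j)$ generators of degree $j$ and $1/q(k)$ relations of degree $k$. It satisfies $q(\pi_{jk})=0$.

\begin{lem}\label{decomp}
A $q$-positive table $\beta$ is a nonnegative rational combination of tables $\pi_{jk}$ with $\beta_{0,j},\beta_{1,k}>0$, of generators of degree $d_0$ if $q(d_0)=0$, and of relations of degree $e_1$ if $q(e_1)=0$.
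\end{lem}

\begin{proof}
Give the generators of degree $j$ the total mass $\beta_{0,j}q(j)$, and the relations of degree $k$ the total mass $\beta_{1,k}q(k)$. In increasing order of $k$, match the mass of the relations of degree $k$ with unused mass of generators of degree less than $k$. There is enough, because $q(\beta^{\le k-1})\ge0$. Nothing is left at the end, because $q(\beta)=0$. The mass matched between $j$ and $k$ is the coefficient of $\pi_{jk}$.
\end{proof}

\begin{lem}\label{ends}
Let $\beta$ be $q$-positive.
\begin{enumerate}
\item[(a)] If the end conditions hold, then for every $\pi_{jk}$ in Lemma \ref{decomp} both $q(k)/q(j)$ and $q(j)/q(k)$ are $N(k-j)$-admissible.
\item[(b)] If $d_0-x_1>1/(\theta_N-1)$, then $q(d_1)/q(d_0)<\theta_{N(d_1-d_0)}$, so \textup{(L)} holds. Likewise \textup{(R)} holds if $x_2-e_1>1/(\theta_N-1)$.
\end{enumerate}
\end{lem}

\noindent
Note that $1/(\theta_3-1)=\frac{\sqrt5-1}2$.

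\begin{proof}
We use that $\theta_M=M-1/\theta_M>M-1$, and that an $M$-admissible number is at most $M$. By symmetry we treat only $q(k)/q(j)$ and (L). Put $d=d_1-d_0$ and $d'=k-j$.

(a) If $j>d_0$, then $q(j-1)\ge0$, so concavity gives $q(k)/q(j)\le d'+1\le Nd'-1$. If $j=d_0$ and $k=d_1$, the claim is (L). If $j=d_0$ and $k>d_1$, concavity gives
\[
\frac{q(k)}{q(j)}\le1+\frac{d'}{d}(Nd-1)\le Nd'-\frac1d<\theta_{Nd'} .
\]

(b) Concavity and $q(x_1)=0$ give $q(d_1)/q(d_0)\le1+d/(d_0-x_1)<1+d(\theta_N-1)$. The last number equals $\theta_N$ for $d=1$, and is at most $Nd-1$ for $d\ge2$.
\end{proof}

\subsection{Bundles on an elliptic curve}\label{ell}
We use the following results of Atiyah \cite{At}; see also \cite{Tu}.
\begin{itemize}
\item Every bundle on $D$ is the direct sum of its Harder--Narasimhan factors.
\item If $V,V'$ are semistable of levels $y,y'$, then $\Hom(V,V')=0$ for $y<y'$, and $\Ext^1(V,V')=0$ for $y>y'$.
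\item A semistable bundle of level $0$ is the direct sum of a bundle without cohomology and of \emph{Atiyah bundles}. These are the indecomposable iterated extensions of $\OO_D$, and there is one in each rank.
\item Semistable bundles of every rank and determinant exist.
\end{itemize}
Since the stack of bundles of given rank and determinant on a curve is smooth and irreducible, its general member is semistable.

If two Harder--Narasimhan polygons have the same endpoints and one lies above the other, then the upper one has the smaller value of $\sum r_iq(y_i)$. This is Karamata's inequality for the concave function $q$. It has two consequences.
\begin{itemize}
\item[(K1)] $\|T\|\ge\|T'\|+\|T''\|$ for an exact sequence of bundles $0\to T'\to T\to T''\to0$.
\item[(K2)] $\|T\|$ does not increase under specialization.
\end{itemize}

Let $R_D(\beta)$ be the space of minimal maps $P_1|_D\to P_0|_D$. Since $D$ is projectively normal, the restriction $R(\beta)\to R_D(\beta)$ is surjective.

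\subsection{Bridgeland stability}\label{bridgeland}
We follow \cite{ABCH,MS}. The heart $\cA_s$ consists of the complexes $E$ in degrees $-1,0$ such that $\mathcal H^{-1}(E)$ is torsion-free with all slopes at most $s$, and $\mathcal H^0(E)$ modulo torsion has all slopes greater than $s$. Together with $Z_{s,t}(E)=-\int e^{-(s+it)H}\operatorname{ch}(E)$, it defines a stability condition for every $t>0$. Skyscraper sheaves are stable of phase $1$, line bundles are stable \cite[Proposition 6.2]{ABCH}, and semistability is open in families.

For finite $c$, write $q_c(x)=\rho^2-(x-c)^2$. We use the top point $(s,t)=(-c,\rho)$ of $W_{-c}$, and we let $\cP$ be its slicing. Then
\[
2Z_{s,t}(\OO(-j))=q_c(j)+2i\rho\,(c-j).
\]
Hence $q_c(E)=2\operatorname{Re}Z_{s,t}(E)$ for all $E$, and $U_\varphi$ is $c$-semistable if and only if $U_\varphi\in\cP(\frac12)$. The phase of $\OO(-j)$ is a decreasing function of $j$ with values in $(-1,1)$. It equals $\frac12$ at $j=x_1$ and $-\frac12$ at $j=x_2$. In particular, suppose that $x_1\le d_0$ and $e_1\le x_2$. Then by \eqref{standing} the objects in \eqref{tri} satisfy
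\begin{equation}\label{range}
F,\ U_\varphi,\ G\ \in\ \cP\big(-\tfrac12,\tfrac32\big).
\end{equation}

Finally, if $E$ is a slope semistable sheaf of level $y$, the Bogomolov inequality gives
\begin{equation}\label{bog}
q_c(E)=\rk(E)\big(q_c(y)+2\Delta(E)\big)\ge\rk(E)\,q_c(y).
\end{equation}

\section{Proof of Theorem \ref{saturation}}\label{secsat}

\noindent
In this section all bundles live on $D$. We first arrange the factorizations of minimal maps into countably many smooth families. We then show that a dominant family stays dominant when all ranks are multiplied by $m$. At the end we construct full maps.

\subsection{Families of factorizations}
Call a semistable bundle $V$ \emph{clean} if its level is not an integer, or if its level is an integer $j$ and $H^0(V(j))=0$. For clean $V$, the dimensions of $\Hom(\OO(-k),V)$ and $\Hom(V,\OO(-k))$ depend only on $k$ and on the rank and degree of $V$.

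Let $P_1\overset{u}{\to}T\overset{v}{\to}P_0$ be a factorization of a minimal map $\varphi$. By Section \ref{ell} we can write
\[
T=Z\oplus\bigoplus_yT_y,\qquad Z=\bigoplus_j\big(\OO^{a_j}\oplus\OO^{b_j}\oplus Z_j\big)(-j),
\]
where $T_y$ is clean of level $y$ and $Z_j$ is a sum of Atiyah bundles of rank at least $2$.

A composite $\OO(-j)\to V\to\OO(-j)$ through an indecomposable bundle $V$ is zero unless $V\cong\OO(-j)$. So the constant block of $vu$ in degree $j$ passes only through $\OO(-j)^{a_j+b_j}$. Since this block vanishes, we can choose the splitting of $\OO(-j)^{a_j+b_j}$ so that
\begin{itemize}
\item[$(*)$] for every $j$, the component $\OO(-j)^{\beta_{1,j}}\to\OO(-j)^{b_j}$ of $u$ and the component $\OO(-j)^{a_j}\to\OO(-j)^{\beta_{0,j}}$ of $v$ are zero.
\end{itemize}
Conversely, the linear conditions $(*)$ imply that $vu$ is minimal.

A \emph{type} $\tau$ consists of the numbers $a_j,b_j$, the bundles $Z_j$, and the ranks and degrees of the $T_y$. There are countably many types. A type determines the levels of $T$ and the number $\|\tau\|=\|T\|$.

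For each $y$, choose a smooth atlas of finite type of the stack of clean bundles with the rank and degree of $T_y$. Let $B_\tau$ be the product of these atlases. The pairs $(u,v)$ satisfying $(*)$ form a vector bundle $Y_\tau$ over $B_\tau$. Thus $Y_\tau$ is smooth, and composition defines a morphism
\[
\Phi_\tau:Y_\tau\longrightarrow R_D(\beta).
\]
Every factorization of a minimal map is isomorphic to a point of some $Y_\tau$. Let $m\tau$ be the type, for the table $m\beta$, obtained by tensoring everything with $\CC^m$.

\begin{lem}\label{scale}
If $\Phi_\tau$ is dominant, then so is $\Phi_{m\tau}$.
\end{lem}

\begin{proof}
By generic smoothness, $d\Phi_\tau$ is surjective at some point $(T,u,v)$. Fix an affine cover of $D$. Consider a first order deformation of $(T,u,v)$ that keeps $Z$ fixed, deforms each $T_y$ separately, and preserves $(*)$. It is given by a \v Cech $1$-cocycle $\varepsilon$ with values in $\bigoplus_y\mathcal End(T_y)$, and by $0$-cochains $\dot u,\dot v$ such that
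\[
\partial\dot u=-\varepsilon u,\qquad \partial\dot v=v\varepsilon .
\]
The $Z$-components of $\dot u$ and $\dot v$ are then global sections, and they must satisfy $(*)$. The composite changes by $\dot\varphi=v\dot u+\dot vu$. Since the atlases are smooth, the image of $d\Phi_\tau$ is exactly the set of all such $\dot\varphi$.

Now take a point of $Y_{m\tau}$ representing $(T\otimes\CC^m,u\otimes1,v\otimes1)$. The conditions above are linear in $(\varepsilon,\dot u,\dot v)$. So for every $g\in\End(\CC^m)$, the triple $(\varepsilon\otimes g,\dot u\otimes g,\dot v\otimes g)$ is a deformation of this point, and it changes the composite by $\dot\varphi\otimes g$. These tensors span $R_D(\beta)\otimes\End(\CC^m)=R_D(m\beta)$. Hence $d\Phi_{m\tau}$ is surjective at a point of the smooth variety $Y_{m\tau}$.
\end{proof}

\subsection{Limits of factorizations}

\begin{lem}\label{limit}
Suppose that $\tau$ has all its levels in $J$ and that $\Phi_\tau$ is dominant. Then every $\psi\in R_D(\beta)$ factors through some $T_0\in\cV_J$ with $\|T_0\|\le\|\tau\|$.
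\end{lem}

\begin{proof}
There are a discrete valuation ring $A$, with residue field $\CC$, fraction field $K$ and uniformizer $\pi$, and an $A$-point of $R_D(\beta)$ that specializes to $\psi$ and whose generic point lifts to $Y_\tau(K)$. So we have a factorization $P_1\overset u\to T_K\overset v\to P_0$ on $D_K$ whose composite extends to $D_A$.

By a \emph{model} we mean a locally free extension of $T_K$ to the regular surface $D_A$. A model is determined by its stalk at the generic point of the special fibre. It suffices to find a model $\cM$ with $u(P_1)\subset\cM$, with $v(\cM)\subset P_0$, and with special fibre in $\cV_J$. The bound on $\|T_0\|$ then follows from (K2).

Langton's theorem \cite{La}, applied to the semistable summands of $T_K$, gives a model $\cM_0$ with special fibre in $\cV_J$. After rescaling we may assume $v(\cM_0)\subset P_0$. Choose $l\ge0$ with $u(P_1)\subset\pi^{-l}\cM_0$, and put
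\[
\cM_1=\{s\in\pi^{-l}\cM_0: v(s)\in P_0\}.
\]
This sheaf is reflexive, hence a model, and it contains $\cM_0$ and $u(P_1)$. Its special fibre injects into that of $\pi^{-l}\cM_0\oplus P_0$, so its levels are at least $x_1$.

Consider the models $\cM$ with $\cM_0+u(P_1)\subset\cM\subset\cM_1$ whose special fibre has all levels at least $x_1$. Since $\cM_1/\cM_0$ has finite length at the generic point of the special fibre, there is a minimal such $\cM$. We claim that the levels of $\cM/\pi\cM$ are at most $x_2$.

Otherwise $\cM/\pi\cM$ has a semistable quotient $V$ of level greater than $x_2$. Both $\cM_0$ and $P_1$ map to zero in $V$. So the model $\cM'=\ker(\cM\to V)$ still contains $\cM_0+u(P_1)$. Its special fibre is an extension of $\ker(\cM/\pi\cM\to V)$ by $V$, and therefore has all levels at least $x_1$. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{saturation}]
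Suppose that no map in $R_D(\beta)$ is full. Then $R_D(\beta)$ is covered by the images of the countably many $\Phi_\tau$ for which $\tau$ has levels in $J$ and $\|\tau\|<\|P_1\|$. Since $\CC$ is uncountable, one of these is dominant. By Lemma \ref{scale}, $\Phi_{m\tau}$ is dominant. By Lemma \ref{limit}, every map in $R_D(m\beta)$ factors through a bundle $T_0\in\cV_J$ with $\|T_0\|\le m\|\tau\|<m\|P_1\|$. So none of them is full.
\end{proof}

\subsection{Constructing full maps}

\begin{lem}\label{sum}
A direct sum of full maps is full.
\end{lem}

\begin{proof}
Let $\varphi':P_1'\to P_0'$ and $\varphi'':P_1''\to P_0''$ be full, and factor $\varphi'\oplus\varphi''$ through $T\in\cV_J$. Let $K=\ker(T\to P_0'')$. Let $T'\subset K$ be the part of the Harder--Narasimhan filtration with levels at most $x_2$, and put $T''=T/T'$.

Since $T'\subset T$, we have $T'\in\cV_J$. The sheaf $T''$ is an extension of $T/K\subset P_0''$ by $K/T'$, so it is a bundle with levels at least $x_1$. It is also a quotient of $T$, so $T''\in\cV_J$. The bundle $P_1'$ maps into $K$, hence into $T'$. Therefore $\varphi'$ factors through $T'$ and $\varphi''$ factors through $T''$. By (K1),
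\[
\|T\|\ge\|T'\|+\|T''\|\ge\|P_1'\|+\|P_1''\|.\qedhere
\]
\end{proof}

\begin{lem}\label{pure}
Let $j<k$ with $q(j),q(k)>0$, and let $m_0,m_1$ be coprime positive integers with $m_0q(j)=m_1q(k)$. If $m_0/m_1$ and $m_1/m_0$ are $N(k-j)$-admissible, then there is a full map $P_1=\OO(-k)^{m_1}\to P_0=\OO(-j)^{m_0}$.
\end{lem}

\begin{proof}
In a factorization through $T\in\cV_J$, the summands of $T$ with level outside $[j,k]$ do not contribute to the composite. Discarding them does not increase $\|T\|$, so we may assume that all levels of $T$ lie in $[j,k]$. Let $\bar q$ be the affine function that agrees with $q$ at $j$ and $k$. It defines an additive function of sheaves on $D$, and $\|T\|\ge\bar q(T)$ by concavity.

If $m_0=m_1=1$, then $\bar q$ is constant and every nonzero map is full. By duality, it remains to treat $m_0>m_1$. In this case $\bar q$ is increasing.

We claim that a general $\varphi$ is the inclusion of a subbundle with semistable cokernel $U$. The first assertion holds because the rank drops in codimension $m_0-m_1+1\ge2$. For the second, put $M=N(k-j)=h^0(\OO_D(k-j))$ and view $\varphi$ as an $M$-tuple of $m_0\times m_1$ matrices. Admissibility means $m_0^2-Mm_0m_1+m_1^2\le1$. By \cite[Theorem 4]{Kac}, a general such tuple has only scalar endomorphisms.

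By Serre duality, the transpose of the Kodaira--Spencer map $\Hom(P_1,P_0)\to\Ext^1(U,U)$ sends $f\in\End(U)$ to the composite
\[
P_0\longrightarrow U\overset f\longrightarrow U\longrightarrow P_1[1].
\]
This composite vanishes only if $f$ lifts to $P_0$. Such a lift is an endomorphism of the tuple, so $f$ is scalar. Hence the Kodaira--Spencer map has corank at most $1$. As $\det U$ is constant, its image is the trace-free part of $\Ext^1(U,U)$. The cokernels therefore dominate the stack of bundles with this rank and determinant, and the claim follows.

Now factor such a $\varphi$ as $P_1\to T\overset v\to P_0$. Then
\[
\bar q(T)=\bar q(\ker v)+\bar q\big(v(T)/P_1\big)+\bar q(P_1).
\]
The first term is nonnegative because the levels of $\ker v$ are at least $j$. The second is nonnegative because $v(T)/P_1$ is a subsheaf of the semistable bundle $U$, and $\bar q(U)=0$. So $\|T\|\ge\bar q(P_1)=\|P_1\|$.
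\end{proof}

\begin{prop}\label{fullexists}
Let $c$ be rational or $\infty$. If $\beta$ is $q_c$-positive and satisfies the end conditions, then there is $\varphi\in R(\beta)$ such that $\varphi|_D$ is $q_c$-full.
\end{prop}

\begin{proof}
By Lemmas \ref{decomp} and \ref{ends}(a), some multiple $m\beta$ is a sum of tables as in Lemma \ref{pure} and of tables of maps $0\to\OO(-j)$ or $\OO(-j)\to0$ with $q(j)=0$. The latter maps are trivially full. Lemmas \ref{pure} and \ref{sum} give a full map in $R_D(m\beta)$. Theorem \ref{saturation} gives one in $R_D(\beta)$, and it lifts to $R(\beta)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{Necessity}
Part (a) follows by applying the next lemma to the truncations.

\begin{lem}\label{sub}
Let $U=U_\varphi$ be $c$-semistable. Then $x_1\le d_0$ and $e_1\le x_2$, and $q_c(F)\ge0$ for every subresolution \eqref{tri}. Suppose that $q_c(F)=0$. If $c=\infty$, then $F$ is a subsheaf of $U$. If $c$ is finite, then $F,G\in\cP(\frac12)$.
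\end{lem}

\begin{proof}
Let $c=\infty$. We saw that $d_0\ge-\mu$. The object $F$ is a sheaf, and the kernel of $F\to U$ embeds in $P_1/P_1'$. If this kernel is nonzero, its level is at least $d_1>-\mu$, so $q_\infty$ is positive on it. By semistability, $q_\infty$ is nonnegative on the image of $F$. Both claims follow.

Let $c$ be finite. By \eqref{homs}, the phase of $\OO(-d_0)$ is at most $\frac12$, and the phase of $\OO(-e_1)[1]$ is at least $\frac12$. This says $x_1\le d_0$ and $e_1\le x_2$, so \eqref{range} holds. Since $F$ is an extension of $U$ by $G[-1]$, it lies in $\cP(-\frac12,\frac12]$. Hence $q_c(F)\ge0$, with equality only if $F\in\cP(\frac12)$. In that case $G\in\cP[\frac12,\frac32)$ and $q_c(G)=0$, so $G\in\cP(\frac12)$.
\end{proof}

\subsection{Sufficiency}
Semistability is open. By Proposition \ref{fullexists}, Part (b) therefore follows from the next two propositions. In both, $\beta$ is $q_c$-positive and $\varphi\in R(\beta)$.

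\begin{prop}
On $\PP^n$, if $\varphi|_D$ is $q_\infty$-full, then $U_\varphi$ is a torsion-free, slope semistable sheaf.
\end{prop}

\begin{proof}
Let $F\subset\operatorname{coker}(\varphi|_D)$ be the part of the Harder--Narasimhan filtration made of the torsion and the factors of level less than $-\mu$. Its preimage $T\subset P_0|_D$ lies in $\cV_J$, and $\varphi|_D$ factors through $T$. Since $q_\infty$ is affine,
\[
\|T\|=\|P_1\|-q_\infty(\ker\varphi|_D)+q_\infty(F).
\]
A nonzero kernel has $q_\infty>0$, and a nonzero $F$ has $q_\infty<0$. Fullness forces both to vanish. So $\varphi$ has maximal rank at every point of $D$, and its cokernel $U$ restricts to a semistable bundle on $D$.

The torsion of $U$ is zero or supported on a divisor, because $U$ has projective dimension at most $1$. Every divisor meets $D$, so $U$ is torsion-free. By openness, $U$ is semistable on a general translate of $D$. Such a translate avoids any given set of codimension $2$, so a destabilizing subsheaf of $U$ would destabilize the restriction.
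\end{proof}

\begin{prop}
On $\PP^2$, if $c$ is finite and $\varphi|_D$ is $q_c$-full, then $U_\varphi$ is $c$-semistable.
\end{prop}

\begin{proof}
Write $U=U_\varphi$ and $q=q_c$. By \eqref{range}, the Harder--Narasimhan filtration of $U$ gives a triangle $F\to U\to G$ with $F\in\cP(\frac12,\frac32)$ and $G\in\cP(-\frac12,\frac12]$. If $F=0$, then $q(U)=0$ forces $U\in\cP(\frac12)$. So assume $F\neq0$. Then $q(F)<0$.

The octahedral axiom, applied to $P_0\to U\to G$, gives an object $T$ and triangles
\[
P_1\longrightarrow T\longrightarrow F,\qquad T\longrightarrow P_0\longrightarrow G ,
\]
such that $P_1\to T\to P_0$ is $\varphi$. We show that $T|_D$ violates fullness.

\smallskip\noindent
\emph{Step 1: $T$ is a vector bundle.} It suffices to show that $\Hom(T,\OO_p[k])=0$ for all points $p$ and all $k\ne0$. For $k<0$ this follows from the first triangle, since $\OO_p[k]$ has phase at most $0$. For $k>0$, the dual of this space is $\Hom(\OO_p,T[2-k])$. By the second triangle it lies between $\Hom(\OO_p,G[1-k])$ and $\Hom(\OO_p,P_0[2-k])$. The former vanishes by comparing phases, and the latter because $P_0$ is locally free.

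\smallskip\noindent
\emph{Step 2: $T|_D\in\cV_J$.} Let $V$ be a semistable summand of $T|_D$, of level $y$. As a pure sheaf on $\PP^2$, each twist of $V$ has a minimal resolution of length one by sums of line bundles.

Suppose that $y>x_2$. Then $\Hom(P_1,V)=0$ and $\Hom(T,V)\neq0$, so $\Hom(F,V)\ne0$. Since $H^0(V(j))=0$ for $j<y$, the resolution of $V$ involves only bundles $\OO(-j)$ with $j>x_2$. These have phase less than $-\frac12$. So all phases of $V$ are less than $\frac12$, a contradiction.

Suppose that $y<x_1$. For a bundle $E$ on $\PP^2$, duality gives $\Ext^1_{\PP^2}(V(3),E)=\Hom_D(V,E|_D)$. This is nonzero for $E=T$ and zero for $E=P_0$, so $\Hom(V(3),G)\ne0$. Taking $E=\OO(-j)$ and using \eqref{homs}, we see that all relations of $V(3)$ have degree at most $y$. So do its generators, because $V(3)$ has no line bundle as a summand. Hence all line bundles in its resolution have phase greater than $\frac12$. So all phases of $V(3)$ exceed $\frac12$, again a contradiction.

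\smallskip\noindent
\emph{Step 3: the weight of $T|_D$.} Let $r_i$ and $y_i$ be the ranks and levels of the slope Harder--Narasimhan factors of $T$ on $\PP^2$. The terms of that filtration are saturated, so they restrict to subsheaves of $T|_D$. Hence the polygon of $T|_D$ lies above that of $T$. Karamata's inequality and \eqref{bog} give
\[
\|T|_D\|\le\sum_ir_i\,q(y_i)\le q(T)=q(P_1)+q(F)<\|P_1\| .
\]
This contradicts the fullness of $\varphi|_D$.
\end{proof}

\section{Proofs of Theorems \ref{gieseker} and \ref{walls}}\label{secapp}

\subsection{Gieseker semistability}
Recall that a slope semistable sheaf is Gieseker semistable if and only if no subsheaf of the same slope has smaller discriminant.

\begin{proof}[Proof of Theorem \ref{gieseker}]
Let $U$ be Gieseker semistable with table $\beta$. Then $\beta$ is $q_\infty$-positive, so Lemma \ref{decomp} applies. The table $\pi_{jk}$ has positive rank, slope $\mu$, and discriminant $\frac12(j+\mu)(k+\mu)>0$. For a fixed slope, the discriminant of a sum is the average of the discriminants, weighted by rank. Hence $\Delta>0$. A generator of degree $-\mu$ would give a subsheaf of slope $\mu$ and discriminant $0$, so $d_0>-\mu$.

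Suppose that $q_\infty(\beta^{\le t})=0$ for some $d_0\le t\le e_1-2$. By Lemma \ref{sub}, this truncation resolves a subsheaf $F\subset U$ of slope $\mu$. In the matching of Lemma \ref{decomp}, the relations of degree at most $t+1$ use up all generators of degree at most $t$. So $\beta^{\le t}$ is a nonzero combination of tables $\pi_{jk}$ with $k\le t+1$, and $\beta-\beta^{\le t}$ is a nonzero combination of tables $\pi_{jk}$ with $j\ge t+1$. The former have smaller discriminant than the latter. Thus $\Delta(F)<\Delta$, a contradiction. This proves \eqref{strict}.

For the converse, note that $q_c/(2(c+\mu))\to q_\infty$ as $c\to\infty$. The hypotheses are strict inequalities, and $q_\infty(e_0)<q_\infty(e_1)$. So $\beta$ is positive and satisfies the end conditions both for $q_\infty$ and for $q_c$ with $c$ large and rational. By Theorem \ref{main}, the general $U_\varphi$ is a slope semistable sheaf that is also $c$-semistable.

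A saturated subsheaf $F$ of slope $\mu$ is a subobject of $U_\varphi$ in $\cA_{-c}$. Hence
\[
0\le q_c(F)=2\rk(F)\big(\Delta(F)-\Delta\big),
\]
and $U_\varphi$ is Gieseker semistable. The assertion about $d_0+\mu>\frac{\sqrt5-1}2$ is Lemma \ref{ends}(b).
\end{proof}

\noindent
Under each hypothesis of Theorem A, $d_0>-\mu$ implies $d_0+\mu>\frac{\sqrt5-1}2$. So Theorem A follows, using Section \ref{tables} for the necessity of \eqref{standing}.

\begin{proof}[Proof of Corollary \ref{hilbert}]
Define $\delta_j$ by $\sum\delta_jz^j=(1-z)^3\sum h(t)z^t$, and put $w_t=\sum_{j\le t}\delta_j(j+\mu)$. When (i) holds, summation by parts gives
\[
w_t=(t+\mu)(t+1+\mu)(\lambda_t-\lambda_{t-1}),
\]
and $\lambda_t=r$ for $t\gg0$. So (ii) says that $w_t$ is positive on an interval of integers and zero elsewhere.

If $h$ is the Hilbert function of a sheaf in $M(\xi)$ with table $\beta$, then $\delta=\beta_0-\beta_1$ and $w_t=q_\infty(\beta^{\le t})+(t+1+\mu)\beta_{1,t+1}$. By \eqref{strict}, condition (i) holds, and $w_t$ is positive for $d_0\le t\le e_1-1$ and zero otherwise.

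Conversely, given $h$, take $\beta_{0,j}=\max(\delta_j,0)$ and $\beta_{1,j}=\max(-\delta_j,0)$. If $w_t>0$ exactly for $d\le t\le e-1$, then $d_0=d$, $e_1=e$, and \eqref{standing} holds. Moreover $q_\infty(\beta^{\le t})$ is either $w_t$ or $w_{t+1}$. So \eqref{strict} holds, and Theorem \ref{gieseker} applies.
\end{proof}

\subsection{The wall of a Betti table}
The next lemma is a standard consequence of the nesting of walls. We include the argument.

\begin{lem}\label{nested}
If a slope semistable sheaf $U$ is $c$-semistable, then it is $c'$-semistable for all $c'>c$.
\end{lem}

\begin{proof}
Otherwise let $F\subset U$ be the maximal destabilizing subobject in $\cA_{-c'}$. It is a torsion-free sheaf with $q_{c'}(F)<0$, and the kernel of the map of sheaves $F\to U$ has levels at least $c'$. The function $q_\infty$ is nonnegative on this kernel and on the image. Therefore
\[
q_c(F)=q_{c'}(F)-2(c'-c)\,q_\infty(F)<0 .
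\]
The last slope Harder--Narasimhan factor of $F$ is a quotient of $F$ in $\cA_{-c'}$, so $q_{c'}$ is negative on it. By \eqref{bog}, its level $y<c'$ satisfies $q_{c'}(y)<0$. Since $q_{c'}$ is positive on $[c,c']$, we get $y<c$. Hence $F\in\cA_{-c}$, and $F\to U$ is injective in $\cA_{-c}$. This contradicts $c$-semistability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{walls}]
For each $\gamma$ in \eqref{cbeta}, the number $q_c(\gamma)$ is an increasing affine function of $c$. Its zero is $-\mu$ plus the corresponding fraction. The first and last $\gamma$ have weights $q_c(d_0)$ and $q_c(e_1)$. So $\beta$ is $q_c$-positive exactly when $c\ge c(\beta)$. The wall $W_{-c(\beta)}$ is nonempty, since $q_{c(\beta)}$ is nonnegative at both $d_0$ and $e_1$.

Part (a) is now Theorem \ref{main}(a). The general sheaf with table $\beta$ is Gieseker semistable by openness, so Part (b) follows from Theorem \ref{main}(b) and Lemma \ref{nested}.

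For (c), let $F\to U\to G$ come from a subresolution whose table $\gamma$ attains the maximum. By Lemma \ref{sub}, both $F$ and $G$ are semistable of phase $\frac12$ at $c(\beta)$. Moreover $q_c(F)<0$ for $c<c(\beta)$. So this is a destabilizing sequence. Finally, $F$ is a sheaf whose minimal free resolution is the subresolution. It is torsion-free, because it is an extension of a subsheaf of $U$ by a subsheaf of $P_1/P_1'$.
\end{proof}

\noindent
For ideal sheaves, $x_1\to0$ and $x_2\to\infty$ as $c\to\infty$, while $d_0\ge1$. So Theorem \ref{walls} bounds the wall of \emph{every} Betti stratum of the Hilbert scheme on both sides. The wall of the general member lies between $W_{-c(\beta)}$ and the smallest wall $W_{-c}$, with $c\ge c(\beta)$, for which $x_1\le d_0-\frac{\sqrt5-1}2$ and $x_2\ge e_1+\frac{\sqrt5-1}2$.

\section{Explicit examples}\label{examples}

\subsection*{Twelve points}
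Here $q_c(x)=-x^2+2cx-24$. Below are the fourteen tables considered in \cite[\S5]{LLR}; exponents denote multiplicities. The last two columns give the ratios in (L) and (R) at $c(\beta)$, and a dash means that $q$ vanishes at that end.

\begin{center}
\begin{tabular}{c|c|c|c|c|c}
&Generators&Relations&$c(\beta)$&(L)&(R)\\ \hline
$G$&$4^3$&$6^2$&$5$&--&--\\
$G_1$&$4^3,5$&$5,6^2$&$71/14$&$3$&$2$\\
$G_2$&$3,5^3$&$6^3$&$11/2$&--&$1$\\
$G_3$&$4^3,5^2$&$5^2,6^2$&$11/2$&$3/2$&$1$\\
$G_4$&$3,4,5$&$5,7$&$6$&$11/3$&$1$\\
$G_5$&$4^4,6$&$5^3,7$&$13/2$&$4/3$&$1$\\
$G_6$&$3^2,6^2$&$4,7^2$&$13/2$&$2$&$1$\\
$G_7$&$2,6$&$8$&$7$&--&$1$\\
$G_8$&$3,4^2,7$&$5^2,8$&$15/2$&$13/6$&$1$\\
$G_9$&$3^2,8$&$5,9$&$17/2$&$2$&$1$\\
$G_{10}$&$3^3,9$&$4^2,10$&$19/2$&$3/2$&$1$\\
$G_{11}$&$2,3,10$&$4,11$&$21/2$&$22/7$&$1$\\
$G_{12}$&$2^2,11$&$3,12$&$23/2$&$2$&$1$\\
$G_{13}$&$1,12$&$13$&$25/2$&--&$1$
\end{tabular}
\end{center}

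\noindent
The end conditions hold in every row; for $G_4$ and $G_{11}$ the bound is $\theta_6=3+2\sqrt2$. So Theorem \ref{walls} gives all of these walls, and they agree with the list in \cite{LLR}. The one further wall on that list, $W_{-31/6}$, destabilizes a proper subvariety of the stratum $G_1$.

\subsection*{Rank three}
The table $\OO(-2)^2\oplus\OO(-4)\to\OO(-1)^5\oplus\OO(-3)$ has rank $3$, $c_1=0$ and $c_2=5$. It occurs in $M(\xi)$ by Theorem A. We find $c(\beta)=\frac72$, with end ratios $\frac52$ and $1$. So its general member is destabilized at $W_{-7/2}$ by the cokernel of $\OO(-2)^2\to\OO(-1)^5$.

The table $\OO(-2)\oplus\OO(-5)\to\OO(-1)^4\oplus\OO(-3)$, with $c_2=8$, also occurs. Now $c(\beta)=4$, and (L) fails because the ratio is $4$. Indeed, the four linear forms in the first relation are dependent, so there is a subresolution $\OO(-2)\to\OO(-1)^3$. By Lemma \ref{sub}, it rules out all $c<\frac{29}6$. At $c=\frac{29}{6}$ the ratio in (L) is $3$ and the ratio in (R) is less than $1$. Theorem \ref{walls}(b) shows that $W_{-29/6}$ is the wall of the general member.

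\subsection*{Syzygy bundles on $\PP^n$}
Take $m\ge2$ general forms of positive degrees $a_1\le\dots\le a_m$. Put $a=\sum a_i$ and $\epsilon=a-(m-1)a_m$. Apply Theorem \ref{main} to $\OO\to\bigoplus\OO(a_i)$ and dualize. The syzygy sheaf is unstable if $\epsilon<0$. It is slope semistable if $\epsilon=0$, or if $\epsilon>0$ and $a/\epsilon$ is $(n+1)a_m$-admissible. For forms of equal degree the latter condition reads $m\le(n+1)a_m$, which is Hein's theorem \cite[Theorem A.1]{Br}.

\subsection*{Beyond the end conditions}
Theorem \ref{gieseker} also gives a complete classification when the fractional part $\nu$ of $\mu$ satisfies $\sqrt2-1<\nu<\frac12$. Suppose that $d_0+\mu=\nu$. A relation of degree $d_0+1$ involves at most three generators after a change of basis. It would give a subresolution of weight at most $3\nu-(1+\nu)<0$. So $d=d_1-d_0\ge2$ is necessary, and then $1+d/\nu<\theta_{3d}$.

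In general, however, (L) can be neither dropped nor reversed. The table $\OO(-1)^4\to\OO^{11}$ is $q_\infty$-positive. Its general cokernel is the sum of exceptional bundles of slopes $\frac12$ and $\frac35$, so no semistable sheaf has this table. The table $\OO(-3)\to\OO^{10}$ also violates (L), but its general cokernel is dual to the syzygy bundle of all cubics, which is semistable \cite{Br}. That bundle has a trivial summand on every smooth cubic, so restriction to $D$ cannot detect its semistability. Classifying tables of this kind remains open.

\begin{thebibliography}{ABCH}

\bibitem[ABCH]{ABCH} D. Arcara, A. Bertram, I. Coskun, J. Huizenga, \emph{The minimal model program for the Hilbert scheme of points on $\PP^2$ and Bridgeland stability}, Adv. Math. 235 (2013).

\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957).

\bibitem[BS]{BS} G. Bohnhorst, H. Spindler, \emph{The stability of certain vector bundles on $\PP^n$}, Lecture Notes in Math. 1507, Springer, 1992.

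\bibitem[Br]{Br} H. Brenner, \emph{Looking out for stable syzygy bundles}, with an appendix by G. Hein, Adv. Math. 219 (2008).

\bibitem[Co]{Co} P. M. Cohn, \emph{Free rings and their relations}, 2nd ed., Academic Press, 1985.

\bibitem[CH]{CH} I. Coskun, J. Huizenga, \emph{Interpolation, Bridgeland stability and monomial schemes in the plane}, J. Math. Pures Appl. 102 (2014).

\bibitem[CHR]{CHR} I. Coskun, J. Huizenga, N. Raha, \emph{Brill--Noether theory on the projective plane for bundles with many sections}, preprint.

\bibitem[CHS]{CHS} I. Coskun, J. Huizenga, G. Smith, \emph{Stability and cohomology of kernel bundles on $\PP^n$}, arXiv:2204.10247.

\bibitem[CHW]{CHW} I. Coskun, J. Huizenga, M. Woolf, \emph{The effective cone of the moduli space of sheaves on the plane}, J. Eur. Math. Soc. 19 (2017).

\bibitem[DF]{DF} H. Derksen, J. Fei, \emph{General presentations of algebras}, Adv. Math. 278 (2015).

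\bibitem[DL]{DL} J.-M. Dr\'ezet, J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\bibitem[ES]{ES} D. Eisenbud, F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009).

\bibitem[GLL]{GLL} B. Gould, Y. Liu, W. Lee, \emph{Higher rank Brill--Noether theory on $\PP^2$}, Int. Math. Res. Not. (2023).

\bibitem[HP]{HP} Z. Hua, A. Polishchuk, \emph{Shifted Poisson structures and moduli spaces of complexes}, Adv. Math. 338 (2018).

\bibitem[Hui]{Hui} J. Huizenga, \emph{Restrictions of Steiner bundles and divisors on the Hilbert scheme of points in the plane}, Int. Math. Res. Not. (2013).

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).

\bibitem[La]{La} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).

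\bibitem[LLR]{LLR} M. Leal, C. Lozano Huerta, T. Ryan, \emph{Geometry of syzygies of sheaves on $\PP^2$ via interpolation and Bridgeland stability}, arXiv:2407.00526.

\bibitem[LZ]{LZ} C. Li, X. Zhao, \emph{Birational models of moduli spaces of coherent sheaves on the projective plane}, Geom. Topol. 23 (2019).

\bibitem[MS]{MS} E. Macr\`i, B. Schmidt, \emph{Lectures on Bridgeland stability}, in Moduli of curves, Springer, 2017.

\bibitem[Sch]{Sch} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).

\bibitem[So]{So} C. Song, \emph{Stability of kernel bundles}, arXiv:2401.03586.

\bibitem[Tu]{Tu} L. Tu, \emph{Semistable bundles over an elliptic curve}, Adv. Math. 98 (1993).

\end{thebibliography}

\end{document}
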